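\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs}
\usepackage{algorithm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\OPT}{OPT}
\title{Simpler Proofs of the Bounds for Online Makespan\\Scheduling on Related Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online makespan minimization on machines of different speeds.
Chen and Xiao recently proved that a first-fit algorithm has competitive
ratio $\frac{3+\sqrt5}{2}\exp((\sqrt5-1)/2)\approx4.857178$, and that no
randomized algorithm has ratio below $e$. We give simpler proofs of both
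theorems. For the upper bound, we estimate the total size of one set of
jobs in two ways, with no fractional schedule and no inductive invariant.
For the lower bound, a new instance reduces the proof to list scheduling
and one inequality between makespans. The lower bound extends to
preemptive scheduling, where the ratio $e$ is known to be achievable.
\end{abstract}

{\footnotesize\noindent\textbf{Keywords.} Online scheduling; Related
machines; First fit; Competitive ratio; Preemption\par}

\section{Introduction}

An online scheduler for related machines must decide how much of its
fast capacity to spend on jobs that slower machines could also handle.
A natural policy is to give each job to the slowest machine whose load
would stay below a threshold. The threshold has to grow with the offline
optimum, and this makes the policy hard to analyze: the jobs on a machine
were accepted under many different thresholds, and the optimal place for
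an old job changes as new jobs arrive.

\citet{ChenXiao2026} overcame this difficulty by constructing a
fractional schedule that is suitable after every arrival and comparing
the algorithm with it. They also proved the strongest known lower bound
for the problem. We show that both results follow from short direct
counting arguments.

\subsection{Model and notation}

Machines $1,\ldots,m$ have known speeds $0<s_1\le\cdots\le s_m$, and we
put $S_i=s_i+\cdots+s_m$. An input is a finite sequence of job sizes
$p_1,p_2,\ldots>0$, and job $j$ takes time $p_j/s_i$ on machine $i$. An
online algorithm must place each job permanently on one machine before
it learns whether another job follows. \emph{Time $t$} is the moment just
after job $t$ has been handled. The \emph{work} $W_i(t)$ of machine $i$
is the total size of its jobs at time $t$, its \emph{load} is
$W_i(t)/s_i$, and the \emph{makespan} is the largest load.

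We write $C_{\max}^{\mathcal A}(I)$ for the makespan of algorithm
$\mathcal A$ on input $I$, and $\OPT(I)$ for the least makespan of any
assignment of $I$. The optimum for the first $t$ jobs is $\OPT_t$. We
call $\mathcal A$ \emph{$\alpha$-competitive} if
$\mathbb E[C_{\max}^{\mathcal A}(I)]\le\alpha\OPT(I)$ for all speeds and
all fixed inputs $I$, where the expectation is over its random choices,
if any. Its \emph{competitive ratio} is the infimum of such $\alpha$.
For a nonempty set $X$ of jobs, $p(X)$ is their total size and $\mu(X)$
is their smallest size; also $p(\emptyset)=0$. Logarithms are natural.

\subsection{Our results}

We reprove the two theorems of \citet{ChenXiao2026} in full, using none
of their lemmas.

The first (Theorem~\ref{thm:upper}) states that their polynomial-time
algorithm is $\alpha_0$-competitive, where
\[
\alpha_0=\frac{3+\sqrt5}{2}\exp\!\left(\frac{\sqrt5-1}{2}\right).
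\]
The original proof shows that certain capacity constraints are
equivalent to the existence of a fractional schedule. It averages such
schedules into a single one, and then proves by induction that the
algorithm puts at least as much work as this schedule on every initial
segment of the machines. We dispense with all three steps. From a failed
run we read off one cutoff time per machine, and we show that the jobs
placed by these cutoffs, together with the failed job, violate the
capacity constraints. The algorithm, the decomposition
$\alpha_0=r+r/\log r$, and the weight $dy/y$ on the interval
$[T_j,rT_j]$ used below are due to Chen and Xiao. Our contribution is
the choice of the set of jobs, which allows this weight to be applied
directly to a numerical inequality.

The second (Theorem~\ref{thm:lower}) is the randomized lower bound of
$e$. From the original instance we keep the speed levels of equal total
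speed, the batches of harmonic total size, and the inequality
$\log x\le x/e$. We move the levels far apart and make each job very
short on its own level. This removes the rounding and slot counting from
the offline schedule, the separate accounting of work on slow machines,
and one of the two limiting parameters. A few more lines extend the
bound to preemptive algorithms (Corollary~\ref{cor:preemptive}); we have
not seen this extension stated before.

\subsection{Related work}

\paragraph{Related machines.}
\citet{Aspnes1997} obtained the ratio $8$ by combining the slowest-fit
rule with a doubling estimate of the optimum. For a fixed estimate,
their proof looks at the fastest machine that is not heavily loaded. Our
cutoffs can be seen as a version of this argument for an estimate that
changes over time. \citet{Berman2000} used capacity constraints on large
jobs to reach $3+\sqrt8$ deterministically and about $4.311$ with
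randomization. Before the work of Chen and Xiao, the best lower bounds
were $2$ for randomized algorithms \citep{EpsteinSgall2000} and $2.564$
for deterministic ones \citep{EbenlendrSgall2015}; both use geometric
speeds. With preemption, \citet{EbenlendrSgall2009} gave a randomized
$e$-competitive algorithm. \citet{EbenlendrJaworSgall2009} achieved the
same guarantee deterministically and proved a lower bound of $2.054$.

\paragraph{Nested assignment restrictions.}
In our lower-bound instance, each job is effectively confined to an
initial segment of the speed levels. This imitates the linear server
hierarchy of \citet{BarNoy2001}, for which $e$ is the optimal fractional
ratio. The same constant is optimal for machine minimization with unit
jobs \citep{Devanur2014}. Separated speeds are also used to simulate
assignment restrictions by \citet{ChenImSirri2026}, for other
objectives. Our offline schedule uses the averaging argument of
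\citet{Graham1966}.

\section{The deterministic algorithm}

We recall the algorithm of \citet{ChenXiao2026}, writing its estimate of
the optimum in a form from which the properties we need are immediate.

\subsection{A lower bound on the offline optimum}

Let $T_0=0$, and for $t\ge1$ let
\begin{equation}\label{eq:T}
T_t=\max_{\emptyset\ne X\subseteq\{1,\ldots,t\}}\ \min_{1\le i\le m}\
\max\left\{\frac{\mu(X)}{s_i},\frac{p(X)}{S_i}\right\}.
\end{equation}
Among sets of $q$ jobs, the $q$ largest jobs maximize both $\mu(X)$ and
$p(X)$. Only these $t$ sets, for $q=1,\ldots,t$, need to be examined.
This gives exactly the formula that Chen and Xiao's algorithm evaluates,
in polynomial time.

\begin{lemma}\label{lem:T}
The estimates have the following properties.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $0<T_1\le T_2\le\cdots$, and $T_t\le\OPT_t$ for every $t\ge1$.
\item If $X$ is a nonempty set of jobs and $T_j\le y$ for all $j\in X$,
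then some job $j\in X$ and some machine $i$ satisfy $p_j\le ys_i$ and
$p(X)\le yS_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Positivity and monotonicity are clear from \eqref{eq:T}. Given a
nonempty $X\subseteq\{1,\ldots,t\}$, let $i$ be the least index of a
machine holding a job of $X$ in an optimal schedule for the first $t$
jobs. Then $\mu(X)/s_i$ and $p(X)/S_i$ are both at most $\OPT_t$, which
proves (i). For (ii), apply \eqref{eq:T} with $t=\max X$, and let $j$ be
a smallest job of $X$.
\end{proof}

\subsection{The assignment rule}

We say that machine $i$ \emph{can accept} job $t$ if
\begin{equation}\label{eq:fit}
W_i(t-1)+p_t\le\alpha_0T_ts_i.
\end{equation}

\begin{algorithm}[htbp]
\caption{First fit \citep{ChenXiao2026}}\label{alg:ff}
When job $t$ arrives, compute $T_t$ and place the job on the machine of
least index that can accept it.
\end{algorithm}

\section{Analysis of the deterministic algorithm}

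\begin{theorem}[\citealp{ChenXiao2026}]\label{thm:upper}
For all speeds and all inputs, Algorithm~\ref{alg:ff} places every job
and has makespan at most $\alpha_0$ times the optimum.
\end{theorem}

The task is to show that some machine can always accept the new job. We
assume otherwise, select a set $J$ of jobs, and obtain contradictory
bounds on $p(J)$. Put
\[
r=\exp\!\left(\frac{\sqrt5-1}{2}\right),\qquad c=\frac{r}{\log r}.
\]
Since $1/\log r=(1+\sqrt5)/2$, we have $r+c=\alpha_0$.

\subsection{The jobs responsible for a failure}\label{sec:witness}

Suppose that job $n$ is the first job that no machine can accept. Leave
it unassigned, so that $W_i(n)=W_i(n-1)$ for all $i$. Call machine $i$
\emph{heavy} at time $t\in\{0,\ldots,n\}$ if $W_i(t)\ge cT_ts_i$. Every
machine is heavy at time $0$.

We go backward in time, from the fastest machine to the slowest. Set
$d_{m+1}=n$, and for $i=m,\ldots,1$ define the \emph{cutoff}
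\[
d_i=\max\{t\le d_{i+1}:\text{machine $i$ is heavy at time $t$}\}.
\]
Thus $0\le d_1\le\cdots\le d_m\le n$. Let $J$ consist of job $n$ and,
for each machine $i$, the jobs that it holds at time $d_i$. Each machine
is heavy at its cutoff, so
\begin{equation}\label{eq:large}
p(J)=p_n+\sum_{i=1}^mW_i(d_i)>c\sum_{i=1}^mT_{d_i}s_i.
\end{equation}

The point of this choice is that a job of $J$ is too large for every
machine whose cutoff has already passed.

\begin{lemma}\label{lem:cutoff}
If $j\in J$ and $p_j\le rT_js_i$, then $j\le d_i$.
\end{lemma}

\begin{proof}
Suppose that $d_i<j$. As $j\le d_{m+1}$, there is a machine $h\ge i$
with $d_h<j\le d_{h+1}$. By the definition of $d_h$, this machine is not
heavy at time $j$. Hence
\[
W_h(j-1)+p_j<cT_js_h+rT_js_i\le\alpha_0T_js_h,
\]
and machine $h$ can accept job $j$. Therefore $j\ne n$, and job $j$ was
placed on a machine $b\le h$. But then $j\in J$ gives $j\le d_b\le d_h$,
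a contradiction.
\end{proof}

\subsection{The capacity available to these jobs}

\begin{lemma}\label{lem:small}
The set $J$ satisfies $p(J)\le c\sum_{k=1}^mT_{d_k}s_k$.
\end{lemma}

\begin{proof}
For $y>0$, let $J_y=\{j\in J:T_j\le y\le rT_j\}$. We claim that
\begin{equation}\label{eq:slice}
\frac{p(J_y)}{y}\le\sum_{k:\ y\le rT_{d_k}}s_k.
\end{equation}
We may assume that $J_y$ is nonempty. Lemma~\ref{lem:T}(ii) gives a job
$j\in J_y$ and a machine $i$ with $p_j\le ys_i\le rT_js_i$ and
$p(J_y)/y\le S_i$. By Lemma~\ref{lem:cutoff}, $j\le d_i$. Every $k\ge i$
therefore satisfies $y\le rT_j\le rT_{d_k}$, so the right-hand side of
\eqref{eq:slice} is at least $S_i$. This proves the claim.

Now integrate \eqref{eq:slice} over $y>0$. Job $j\in J$ contributes
$p_j\int_{T_j}^{rT_j}dy/y=p_j\log r$ to the left-hand side, and machine
$k$ contributes $rT_{d_k}s_k$ to the right-hand side. Dividing by
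$\log r$ finishes the proof.
\end{proof}

\subsection{The competitive guarantee}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Lemma~\ref{lem:small} contradicts \eqref{eq:large}, so every job is
placed. If job $j$ is the last job on some machine at time $t$, then by
\eqref{eq:fit} and Lemma~\ref{lem:T}(i) the load of that machine is at
most $\alpha_0T_j\le\alpha_0T_t\le\alpha_0\OPT_t$.
\end{proof}

As Chen and Xiao observe, the algorithm attains the ratio $\alpha_0$ on
a single job when the speeds are $1$ and $\alpha_0$.

\section{A randomized lower bound of \texorpdfstring{$e$}{e}}

\begin{theorem}[\citealp{ChenXiao2026}]\label{thm:lower}
Let $0<\kappa<e$. For every sufficiently large $m$, one can choose $m$
positive rational speeds with the following property. Each randomized
online algorithm $\mathcal A$ has a finite input $I$, with positive
rational sizes, on which
$\mathbb E[C_{\max}^{\mathcal A}(I)]>\kappa\OPT(I)$. In particular, no
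randomized algorithm has competitive ratio below $e$.
\end{theorem}

We consider $N$ prefixes of one job sequence. With
$H_N=\sum_{i=1}^N1/i$, their optimal makespans add up to less than
$H_N/e+4$, whereas their online makespans always add up to at least
$H_N$.

\subsection{The construction}

Fix an integer $N\ge2$, let $Q=N^3$, and let $m\ge\sum_{\ell=1}^NQ^\ell$.
For $1\le\ell\le N$, \emph{level} $\ell$ consists of $Q^\ell$ machines of
speed $Q^{-\ell}$, so its total speed is $1$. Any remaining machines have
speed $Q^{-(N+1)}$ and form level $N+1$.

For $1\le j\le N$, \emph{batch} $B_j$ consists of $jQ^j$ jobs of size
$Q^{-j}/j^2$, so its total size is $1/j$. The batches arrive in the order
$B_N,B_{N-1},\ldots,B_1$. Let $I^{(i)}$ be the prefix that ends with
$B_i$. On a machine of level $\ell$, a job of $B_j$ takes time
\begin{equation}\label{eq:time}
\frac{Q^{\ell-j}}{j^2}\quad
\begin{cases}
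\le1/j^2&\text{if }\ell\le j,\\
\ge N&\text{if }\ell>j.
\end{cases}
\end{equation}

\subsection{Offline schedules}

\begin{lemma}\label{lem:offline}
For $1\le i\le N$, we have $\OPT(I^{(i)})\le1/(ei)+2/i^2$. Consequently,
$\sum_{i=1}^N\OPT(I^{(i)})<H_N/e+4$.
\end{lemma}

\begin{proof}
Take the batches in the order $B_i,\ldots,B_N$, and put each job of $B_j$
on a currently least-loaded machine of levels $1,\ldots,j$. These
machines have total speed $j$ and so far hold only jobs from
$B_i,\ldots,B_j$. Using $\log x\le x/e$, the least load among them is at
most
\[
\frac1j\sum_{k=i}^j\frac1k
\le\frac1j\left(\frac1i+\log\frac ji\right)
\le\frac1{i^2}+\frac1{ei}.
\]
By \eqref{eq:time}, the new job adds at most $1/i^2$. The second
assertion follows from $\sum_i1/i^2<2$.
\end{proof}

\subsection{Analysis of online algorithms}

Run an online algorithm on the whole sequence, and let $C_i$ be its
makespan just after batch $B_i$. Thus $C_1$ is the final makespan.

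\begin{lemma}\label{lem:online}
For every outcome of the random choices, $\sum_{i=1}^NC_i\ge H_N$.
\end{lemma}

\begin{proof}
If a job of some batch $B_j$ is placed on a level $\ell>j$, then
$C_1\ge N\ge H_N$ by \eqref{eq:time}. Otherwise level $N+1$ stays empty,
and each level $\ell\le N$ receives nothing after batch $B_\ell$. Having
total speed $1$, level $\ell$ then holds work at most $C_\ell$. The total
work is $H_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Since $\kappa<e$ and $H_N\to\infty$, we can choose $N$ with
$H_N\ge\kappa(H_N/e+4)$. For any $m\ge\sum_{\ell=1}^NQ^\ell$, use the
speeds constructed above. As $\mathcal A$ is online, $C_i$ has the same
distribution as $C_{\max}^{\mathcal A}(I^{(i)})$.
Lemmas~\ref{lem:offline} and~\ref{lem:online} give
\[
\sum_{i=1}^N\mathbb E\bigl[C_{\max}^{\mathcal A}(I^{(i)})\bigr]
\ge H_N>\kappa\sum_{i=1}^N\OPT(I^{(i)}).
\]
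One of the inputs $I^{(i)}$ therefore has the required property.
\end{proof}

\subsection{Preemptive algorithms}

A preemptive online algorithm cuts each arriving job into pieces and
permanently gives each piece a machine and a processing interval. Two
pieces of the same job, or on the same machine, may not overlap in time.
The makespan is the last completion time.

\begin{corollary}\label{cor:preemptive}
Theorem~\ref{thm:lower} also holds for preemptive randomized algorithms,
measured against the preemptive optimum.
\end{corollary}

\begin{proof}
Use the same instance. A job of size $p$ in $B_j$ runs for at most $C_1$
time units in total. By \eqref{eq:time}, the machines of levels $\ell>j$
have speed at most $p/N$, so they perform at most $pC_1/N$ of this job.
Summed over all jobs, such work is at most $H_NC_1/N\le C_1$. The other
work on level $\ell\le N$ belongs to $I^{(\ell)}$ and is at most
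$C_\ell$. Hence $C_1+\sum_iC_i\ge H_N$.

Preemption cannot increase the optimum, so Lemma~\ref{lem:offline} gives
$\OPT(I^{(1)})+\sum_i\OPT(I^{(i)})<H_N/e+7$. Choose $N$ with
$H_N\ge\kappa(H_N/e+7)$, and compare the two sums in expectation as
before.
\end{proof}

\section{Conclusion}

The upper bound $\alpha_0$ follows from two estimates of the work placed
by the cutoff times, and the lower bound $e$ from two estimates of a sum
of makespans. Corollary~\ref{cor:preemptive} and the deterministic
$e$-competitive algorithm of \citet{EbenlendrJaworSgall2009} show that
$e$ is the optimal ratio for preemptive scheduling on related machines,
with or without randomization. Without preemption, the optimal
deterministic ratio lies between $e$ and $\alpha_0$ and remains unknown.

\end{document}
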